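\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\lam}{\lambda_{H\!S}}
\newcommand{\kms}{\,\text{km/s}}
\newcommand{\GeV}{\,\text{GeV}}
\newcommand{\cms}{\,\text{cm}^3/\text{s}}
\newcommand{\Rth}{R_\text{th}}
\newcommand{\Rgc}{R_\text{GC}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\title{\textbf{The $\gamma$-ray galactic center excess from a recoiling
component of scalar singlet Higgs portal dark matter}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The scalar singlet Higgs portal model describes the galactic center excess near
the Higgs resonance, but its surviving parameter space is in tension with limits
from dwarf galaxies and from prompt cusps in galaxy clusters. We show that a
further region opens up if the dominant dark matter component decays slowly into
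the singlet, with a recoil of about $200\kms$. We derive bounds on the density
of the decay products. In the inner galaxy they hold for a general static
potential, and for a flat rotation curve they fix the density to better than
4\% while the slope of the cusp is unchanged. In a dwarf galaxy the density is
suppressed by the ratio of the crossing time to the lifetime. The remaining
dwarf signal comes from thermally produced singlets. It is bounded from below by
a ratio of direct detection cross sections, and the decays nearly saturate this
bound. Within the LZ limit and at fixed galactic center flux, the dwarf signal
falls by a factor of about 200 for a nominal benchmark and about 35 for a
conservative one. The required mass splitting is natural if the second component
is a mirror copy of the singlet. A null result from dwarf galaxies would thus
not exclude the model, but would push it towards the reach of direct detection.
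\end{abstract}

\tableofcontents

\section{Introduction}

A real scalar $S$ coupled to the Standard Model (SM) through $S^2H^\dagger H$ is
a minimal realisation of a weakly interacting massive particle
(WIMP)~\cite{singlet}. One mass and one coupling control its relic density, its
scattering off nuclei and its annihilation today. This makes it a sharp test
case for the dark matter (DM) interpretation of the galactic center excess (GCE)
seen in \textit{Fermi}-LAT data~\cite{GCE}.

Cuoco, Eiteneuer, Heisig and Kr\"amer~\cite{Cuoco} fitted the model to the GCE,
allowing $S$ to be a fraction $R$ of the DM. They found two viable regions with
$m_S\simeq m_h/2$. They judged both difficult for direct detection and expected
dwarf spheroidal galaxies to decide the matter. Later analyses added early
kinetic decoupling and newer data~\cite{Binder,DiMauro,Kong}. In all of these
studies $R$ is the same in every halo.

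Under that assumption the model is now under considerable pressure. The best-fit
point of the region with larger coupling lies more than an order of magnitude
above the LZ limit~\cite{LZ}. Dwarf galaxies exclude a thermal cross section
into $b\bar b$ for masses below 70--130\,GeV, depending on the $J$-factor
priors~\cite{Raman}. Annihilation in prompt cusps~\cite{DelosWhite} raises this
mass to 120\,GeV from the isotropic background~\cite{IGRB} and to 200\,GeV from
the Virgo cluster~\cite{Virgo}. The last limit strongly disfavours the usual
interpretation of the GCE. A uniform $R$ cannot help, since it rescales all
these signals and the GCE alike.

Several ways to weaken the dwarf limits are known in other models, among them
$p$-wave annihilation~\cite{Choquette} and up-scattering to an excited
state~\cite{Berlin}. The idea we use is that annihilating particles produced
late, with a small recoil, leave dwarf galaxies but stay in the Milky Way. It is
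due to Hardy, Lasenby and Unwin~\cite{HLU}, who applied it to asymmetric DM, and
it was developed for the GCE by Clark~\cite{Clark}. The response of halos to
such recoils has also been studied semi-analytically and
numerically~\cite{DDM}.

We add three things to this work. First, we derive bounds on the density of the
recoiling particles which hold for whole classes of halos, and which to our
knowledge are new. They show that the GCE morphology survives and quantify the
dwarf signal. Second, we determine how far the dwarf signal of the singlet model
can be reduced at all, and show that late decays nearly reach this limit. Third,
we give a realisation in which the small recoil needs no tuning beyond the
resonance condition of~\cite{Cuoco}. The analysis is analytic. We take the GCE
normalisation and the thermal abundance from~\cite{Cuoco} and perform no new fit
or simulation.

Section~\ref{sec:model} defines the model. Section~\ref{sec:gce} treats the
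signal from the inner galaxy, and section~\ref{sec:con} the constraints,
including the bound for dwarf galaxies. The new region is presented in
section~\ref{sec:res}, and section~\ref{sec:end} contains our conclusions.

\section{The scalar singlet Higgs portal model}\label{sec:model}

The singlet is described by
\begin{equation}
{\cal L}={\cal L}_\text{SM}+\tfrac12(\partial S)^2-\tfrac12m_0^2S^2
-\tfrac14\lambda_SS^4-\tfrac12\lam S^2H^\dagger H\,,
\end{equation}
so that $m_S^2=m_0^2+\lam v_h^2/2$ with $v_h=246\GeV$. The observables of $S$
considered below depend on $\lam$ only through $\lam^2$.

We take the rest of the DM to be a real scalar $X$ of mass $m_S+\Delta$, with
$\Delta\ll m_S$ and no Higgs portal. It decays into $S$ and a massless Goldstone
boson $a$ through
\begin{equation}\label{eq:op}
{\cal L}\supset\frac{\partial_\mu a}{f_a}\,
\left(X\partial^\mu S-S\partial^\mu X\right).
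\end{equation}
The parities $(X,a)\to-(X,a)$ and $(S,a)\to-(S,a)$ keep $S$ stable and forbid
$X\to S+\text{SM}$ without emission of $a$. The amplitude for $X\to Sa$ has
modulus $(m_X^2-m_S^2)/f_a$. To leading order in $\Delta$, the decay rate and
the recoil speed of $S$ are therefore
\begin{equation}\label{eq:rate}
\Gamma=\frac{\Delta^3}{2\pi f_a^2}\,,\qquad v_k=\frac{\Delta}{m_S}\,.
\end{equation}
Our reference value $v_k=200\kms$ corresponds to $\Delta=42$\,MeV.

Such a degeneracy can follow from a symmetry. Let the SM and $S$ have a mirror
copy~\cite{mirror}, let $X$ be the mirror singlet, and let eq.~(\ref{eq:op}) be
the only link between the sectors. The mirror symmetry acts as $a\to-a$. We
break it softly in the Higgs mass term, so that the mirror expectation value
$v_h'$ differs from $v_h$. Then $m_X^2-m_S^2=\lam(v_h'^2-v_h^2)/2$, or
\begin{equation}\label{eq:mirror}
v_k=3.87\,\lam\left(\frac{v_h'^2}{v_h^2}-1\right).
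\end{equation}
Loop corrections to the splitting are proportional to the same soft parameter.
The recoil is thus small because the portal coupling is small. For
$\lam=-6\times10^{-3}$, the reference value is obtained with $v_h'=0.986\,v_h$.

In this realisation $X$ annihilates only into mirror particles, and it can
freeze out in the mirror sector. It lies about 1.5\% above the mirror Higgs
resonance, and eq.~(\ref{eq:sv}) below gives it a cross section at rest of about
$7\times10^{-27}\cms$. The abundance of a hidden relic is proportional, up to a
logarithm, to the ratio $\xi$ of hidden to visible temperature~\cite{Feng}. We
estimate that the observed DM density is obtained for $\xi\lesssim0.4$. In the
following we only use that $X$ is cold and makes up almost all of the DM.

\section{The galactic center excess}\label{sec:gce}

\subsection{Annihilation cross section}

Define $\delta=4m_S^2/m_h^2-1$ and $\gamma_h=\Gamma_h/m_h=3.22\times10^{-5}$,
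with $m_h=125.09\GeV$ and $\Gamma_h=4.03$\,MeV. Near the resonance, and for
$\epsilon=v_\text{rel}^2/4\ll1$, the cross section is~\cite{Cline}
\begin{equation}\label{eq:sv}
\sigma v=\frac{A\,\lam^2\,\gamma_h}{(\delta+\epsilon)^2+\gamma_h^2}\,,\qquad
A=\frac{2v_h^2}{m_h^4}=5.77\times10^{-21}\cms\,.
\end{equation}
In galaxies $\epsilon\lesssim10^{-6}$. For the values
$|\delta|\geq3\times10^{-4}$ used here, $\sigma v$ is then constant to better
than 1\%. The photon spectrum is that of a Higgs boson at rest.

For the second region of~\cite{Cuoco} the best fit is
\begin{equation}\label{eq:fit}
m_S=62.52\GeV,\quad\lam=2.9\times10^{-4},\quad R=0.498,\quad
R^2\sigma v=1.06\times10^{-26}\cms,
\end{equation}
with $\chi^2_\text{GCE}=26.7$ for 25 data points. By eq.~(\ref{eq:sv}) this
point has $\delta=-6.0\times10^{-4}$.

Let $\rho$ be the DM density in the absence of decays and $\rho_S$ the density
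of $S$. We define $\Rgc^2$ as the ratio of the $J$-factors of $\rho_S$ and
$\rho$ in the region of the GCE. The flux of eq.~(\ref{eq:fit}) is reproduced if
\begin{equation}\label{eq:gce}
\Rgc\,|\lam|=0.239\,\sqrt{\delta^2+\gamma_h^2}\,.
\end{equation}

\subsection{WIMP contribution to dark matter}

There are two populations of $S$,
\begin{equation}
\rho_S=\Rth\,\rho+\rho_d\,.
\end{equation}
The first is the thermal relic. As in~\cite{Cuoco}, we take it to cluster like
the dominant component. The second consists of decay products, which we call
daughters.

We describe a halo by a potential $\Phi$ that has been static for a time $T$.
The parents have an isotropic distribution function $F(E)$, with
$E=\Phi+v^2/2$. Their density depends on position only through the potential,
\begin{equation}
\rho[\Phi]=\int\dd^3v\,F(\Phi+v^2/2)\,.
\end{equation}
The fraction that decays during $T$ is $R_d=1-e^{-\Gamma T}$. It will be a few
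per cent, so we neglect the change in $\Phi$. We also set $1-\Rth\simeq1$.
Depletion of $S$ by annihilation is negligible, since
$n_S\,\sigma v\,T<10^{-6}$ at $\rho=100\GeV/\text{cm}^3$ for our benchmarks.

Each decay adds a velocity $v_k\bn$, with $\bn$ a uniformly distributed unit
vector. The source of daughters in phase space is $\Gamma e^{-\Gamma t}Q$, where
\begin{equation}
Q(\bx,\bv)=\int\frac{\dd^2n}{4\pi}\,
F\!\left(E-v_k\,\bv\!\cdot\!\bn+\tfrac12v_k^2\right).
\end{equation}
Integrating the collisionless Boltzmann equation along orbits gives
\begin{equation}\label{eq:fd}
f_d(\bx,\bv)=\int_0^T\dd t\;\Gamma e^{-\Gamma t}\,
Q\big(\bx(t),\bv(t)\big)\,,
\end{equation}
where the orbit passes through $(\bx,\bv)$ at time $T$. Daughters made before
the static period can only add to this.

\subsection{Density profile in the inner galaxy}\label{sec:inner}

The recoil is comparable to the orbital speed in the Milky Way, so it could
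conceivably erase the cusp that the GCE requires. Two bounds show that it does
not.

The first holds for any static potential, spherical or not, and at any time. It
requires $F$ to be convex, as it is for an isothermal halo and for polytropes of
index at least $5/2$. The term $\bv\cdot\bn$ has zero mean, so Jensen's
inequality gives $Q\geq F(E+v_k^2/2)$. The right-hand side is constant along
orbits. Hence $f_d\geq R_d\,F(E+v_k^2/2)$, and integration over velocities
yields
\begin{equation}\label{eq:convex}
\rho_d(\bx)\;\geq\;R_d\;\rho\!\left[\Phi(\bx)+\tfrac12v_k^2\right].
\end{equation}
The daughters are thus at least $R_d$ times as dense as the parents on the
equipotential that lies higher by $v_k^2/2$. For a flat rotation curve of speed
$v_c$, this equipotential is farther out by the fixed factor
$\exp(v_k^2/2v_c^2)$.

The second bound is two-sided. Let the parents be isothermal,
$F\propto e^{-E/\sigma^2}$, in a confining potential with
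\begin{equation}\label{eq:vpm}
\bx\cdot\nabla\Phi\geq v_-^2\,,\qquad|\bx|\,|\nabla\Phi|\leq v_+^2\,.
\end{equation}
In a spherical potential $v_\pm$ simply bound the circular speed. We work in the
limit where $T$ is long compared with the orbital time. We will show that
$\eta=\rho_d/(R_d\,\rho)$ obeys, at every point,
\begin{equation}\label{eq:two}
e^{-v_k^2/2\sigma^2}\,\frac{\sinh y_-}{y_-}\;\leq\;\eta\;\leq\;
e^{-v_k^2/2\sigma^2}\int_0^1\dd s\;e^{s^2y_+^2/2}\,,\qquad
y_\pm=\frac{v_\pm v_k}{\sigma^2}\,.
\end{equation}

To derive this, we perform the angular integral in $Q$. With $b=v_k/\sigma^2$,
eq.~(\ref{eq:fd}) becomes
\begin{equation}\label{eq:series}
\frac{f_d}{R_d\,F(E)}=e^{-v_k^2/2\sigma^2}
\left\langle\frac{\sinh bv}{bv}\right\rangle
=e^{-v_k^2/2\sigma^2}\sum_{n=0}^\infty
\frac{b^{2n}\langle v^{2n}\rangle}{(2n+1)!}\,.
\end{equation}
The brackets denote the time average along the orbit, with weight
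$\Gamma e^{-\Gamma t}/R_d$. The equation of motion gives
\begin{equation}
\frac{\dd}{\dd t}\left[(\bx\cdot\bv)\,v^{2n}\right]
=v^{2n+2}-v^{2n}\,\bx\cdot\nabla\Phi
-2n\,v^{2n-2}(\bx\cdot\bv)(\bv\cdot\nabla\Phi)\,.
\end{equation}
On a bounded orbit the average of the left-hand side is of order $1/T$, as one
sees by integrating by parts, and it drops out in our limit.

For $n=0$ we obtain $\langle v^2\rangle\geq v_-^2$, and hence
$\langle v^{2n}\rangle\geq\langle v^2\rangle^n\geq v_-^{2n}$. Inserted in
eq.~(\ref{eq:series}), this gives the lower bound.

For general $n$ we use $|(\bx\cdot\bv)(\bv\cdot\nabla\Phi)|\leq v^2v_+^2$ and
find
\begin{equation}
\langle v^{2n+2}\rangle\leq(2n+1)\,v_+^2\,\langle v^{2n}\rangle\,,
\qquad\text{so that}\qquad
\langle v^{2n}\rangle\leq(2n-1)!!\;v_+^{2n}\,.
\end{equation}
The sum in eq.~(\ref{eq:series}) is then at most
$\sum_ny_+^{2n}/[2^nn!\,(2n+1)]$, which equals the integral in
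eq.~(\ref{eq:two}). Both bounds are independent of the orbit, so they carry over
from $f_d$ to $\rho_d$. This completes the derivation.

Neither bound on $f_d$ can be improved. For $\Phi=v_c^2\ln r$, circular orbits
have $v=v_c$ and attain the lower one. Radial orbits have
$\dd t\propto e^{-v^2/2v_c^2}\dd v$ and attain the upper one. In this potential
$\rho\propto r^{-\gamma}$ with $\gamma=v_c^2/\sigma^2$. The problem then
contains no length scale, so $\eta$ is independent of $r$ and the daughters have
exactly the slope of the parents.

We match the GCE slope $\gamma=1.2$ at $v_c=200\kms$, which gives
$\sigma=183\kms$. Table~\ref{tab:eta} lists the resulting bounds. At the
reference recoil $0.690\leq\eta\leq0.715$ for a flat rotation curve. If we only
assume that the circular speed stays below $240\kms$, $\eta$ is still constant
to within $\pm20\%$.

\begin{table}[t]
\centering
\begin{tabular}{ccc}
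\toprule
$v_k$ [km/s] & $v_-=v_+=200\kms$ & $v_-=0$, $v_+=240\kms$\\
\midrule
150 & $0.813\leq\eta\leq0.823$ & $0.713\leq\eta\leq0.881$\\
200 & $0.690\leq\eta\leq0.715$ & $0.548\leq\eta\leq0.816$\\
250 & $0.555\leq\eta\leq0.605$ & $0.391\leq\eta\leq0.763$\\
\bottomrule
\end{tabular}
\caption{Bounds on $\eta=\rho_d/(R_d\rho)$ from eq.~(\ref{eq:two}), for
$\sigma^2=(200\kms)^2/1.2$.}
\label{tab:eta}
\end{table}

\section{Constraints}\label{sec:con}

We now collect the constraints that change in the presence of decays. Searches
for $\gamma$-ray lines and antiprotons probe the Milky Way halo, where $\rho_S$
has nearly the usual shape. They apply as in~\cite{Cuoco,DiMauro}, and we do not
revisit them.

\subsection{Higgs invisible width}

For $\delta<0$ one has $\Gamma_\text{inv}=\lam^2v_h^2\sqrt{|\delta|}/(32\pi m_h)$,
so that $\text{BR}_\text{inv}\simeq1.2\times10^3\,\lam^2\sqrt{|\delta|}$. This
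is at most about $10^{-3}$ for our benchmarks. It is far below the LHC limits
and can be neglected in $\Gamma_h$.

\subsection{Direct detection}

The nucleon cross section is~\cite{Cline}
\begin{equation}
\sigma_\text{SI}=\frac{\lam^2f_N^2\,\mu_r^2m_N^2}{4\pi m_h^4m_S^2}
=2.2\times10^{-42}\,\text{cm}^2\times\lam^2\,,
\end{equation}
where $f_N=0.30$ and $\mu_r$ is the reduced mass. Experiments constrain
$\sigma_\odot=R_\odot\sigma_\text{SI}$, with $R_\odot$ the local fraction of
$S$. We neglect the modest heating of the local velocity distribution.

The LZ limit, quoted for the standard halo model, has its minimum of
$2.2\times10^{-48}\,\text{cm}^2$ at 40\,GeV~\cite{LZ}. We impose this value at
our mass as well, which requires $R_\odot\lam^2\leq1.0\times10^{-6}$. The first
best-fit point of~\cite{Cuoco} has $R\lam^2=2.6\times10^{-5}$ and is excluded.

\subsection{Indirect detection: dwarf spheroidal galaxies}\label{sec:dwarf}

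Consider a static spherical halo with bound, isotropically moving parents. Let
$v_e(r)$ be its escape speed, $v_0=v_e(0)$, and $V$ its maximal circular speed.
Assume $v_k>2v_0$, and define
\begin{equation}
w^2=v_k(v_k-2v_0)\,,\qquad\beta=1-\frac{V^2}{w^2+2V^2}>\frac12\,.
\end{equation}
With $\|g\|^2=\int g^2\,\dd^3x$, we will show that for any density profile
\begin{equation}\label{eq:hardy}
\|\rho_d\|\;\leq\;\frac{\pi\Gamma}{v_k}\,
\tan\!\left(\frac{\pi}{4\beta}\right)\|r\rho\|\,.
\end{equation}

A daughter born at radius $r'$ has speed $v'\geq v_k-v_e(r')$. Hence
$v'^2-v_e^2(r')\geq w^2$, and it is unbound. At any other radius its speed obeys
$v^2\geq w^2+v_e^2\geq w^2+2v_c^2(r)$. Define $\ell(r)=r\,v(r)$ at the energy of
the daughter, and $\ell'=\ell(r')$. Then
\begin{equation}\label{eq:ell}
\frac{\dd\ln\ell}{\dd\ln r}=1-\frac{v_c^2}{v^2}\geq\beta\,.
\end{equation}
In particular $\ell$ is increasing, so an orbit with angular momentum $L$ visits
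exactly those radii where $\ell\geq L$.

Next we compute the steady density due to mass emitted isotropically from $r'$,
at a rate $\dot M$ and with speed $v'$. The angular momenta have the probability
distribution $L\,\dd L/(\ell'\sqrt{\ell'^2-L^2})$ on $0<L<\ell'$. A radius
$r>r'$ is crossed once. A radius $r<r'$ with $\ell>L$ is crossed twice by the
ingoing half of the particles, and therefore once on average. Each crossing of
the shell $\dd r$ takes a time $r\,\dd r/\sqrt{\ell^2-L^2}$. The density is thus
\begin{equation}\label{eq:green}
\frac{\dot M}{4\pi r\,\ell'}\int_0^{\min(\ell,\ell')}
\frac{L\,\dd L}{\sqrt{(\ell^2-L^2)(\ell'^2-L^2)}}
=\frac{\dot M}{8\pi r\,r'v'}\,\ln\frac{\ell+\ell'}{|\ell-\ell'|}\,.
\end{equation}

The logarithm equals $\ln\coth(\frac12|\ln(\ell/\ell')|)$. By
eq.~(\ref{eq:ell}) it is at most $k(\ln(r/r'))$, where
\begin{equation}
k(\tau)=\ln\coth\frac{\beta|\tau|}{2}
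=2\sum_{n\ \text{odd}}\frac{e^{-n\beta|\tau|}}{n}\,.
\end{equation}
This bound does not depend on $v'$. For a parent of velocity $\mathbf u$, the
average of $1/v'=1/|\mathbf u+v_k\bn|$ over $\bn$ is $1/v_k$, because $u<v_k$.
The shell $\dd r'$ emits at a rate of at most $4\pi\Gamma\rho(r')r'^2\dd r'$,
and the density after a finite time is below the steady one. Therefore
\begin{equation}
\rho_d(r)\leq\frac{\Gamma}{2v_kr}\int_0^\infty\dd r'\,r'\rho(r')\,
k\!\left(\ln\frac{r}{r'}\right).
\end{equation}

In the variable $\ln r$, this bounds $r^{3/2}\rho_d$ by $\Gamma/2v_k$ times the
convolution of $r^{5/2}\rho$ with $e^{\tau/2}k(\tau)$. The kernel has the
integral
\begin{equation}
\int_{-\infty}^\infty\dd\tau\,e^{\tau/2}k(\tau)
=\sum_{n\ \text{odd}}\frac{4\beta}{n^2\beta^2-1/4}
=2\pi\tan\frac{\pi}{4\beta}\,.
\end{equation}
By Young's inequality, a convolution increases the $L^2$ norm by at most the
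integral of its positive kernel. This proves eq.~(\ref{eq:hardy}).

For an NFW halo with scale radius $r_s$ one has $\|r\rho\|=r_s\|\rho\|$ and
$v_0=3.04\,V$. A sphere of radius $r_a$ contains the fraction
$1-(1+r_a/r_s)^{-3}$ of $\|\rho\|^2$. We consider dwarfs with $V\leq30\kms$ and
$r_s\leq2$\,kpc, at distances of at least 23\,kpc. The usual aperture of
$0.5^\circ$ then has $r_a\geq0.1\,r_s$ and contains at least 24.8\% of
$\|\rho\|^2$. For $v_k=200\kms$ we have $\beta\geq0.83$, and the tangent is below
1.39. Writing $\|\rho\|_\text{ap}$ for the norm restricted to the aperture, we
obtain
\begin{equation}\label{eq:resc}
R_\text{esc}\equiv\frac{\|\rho_d\|}{\|\rho\|_\text{ap}}
\leq\Gamma\times86\,\text{Myr}\,.
\end{equation}
The time that counts in a dwarf is thus less than 0.1\,Gyr, compared with
$T\simeq10$\,Gyr in the Milky Way. Heavier halos are covered by a larger recoil,
for instance $V=40\kms$ by $v_k=250\kms$.

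\subsection{Relic density}\label{sec:relic}

The thermal population does not recoil, so we need its abundance. In kinetic
equilibrium, with $x$ the ratio of $m_S$ to the temperature, the narrow-width
limit of eq.~(\ref{eq:sv}) for $\delta<0$ gives
\begin{equation}
\langle\sigma v\rangle=\frac{2x^{3/2}}{\sqrt\pi}\int_0^\infty\dd\epsilon\,
\sqrt\epsilon\,e^{-x\epsilon}\,\sigma v
\simeq2\sqrt\pi\,A\lam^2\,x^{3/2}\sqrt{|\delta|}\;e^{-x|\delta|}\,.
\end{equation}
The standard freeze-out solution~\cite{GG} is then
\begin{equation}\label{eq:relic}
\frac1{\Rth}\propto\lam^2\int_{x_f}^\infty\dd x\;g_*^{1/2}(x)\,
\sqrt{\frac{|\delta|}{x}}\;e^{-x|\delta|}\,.
\end{equation}
Since $x_f|\delta|\ll1$, the integral changes by only a few per cent under the
logarithmic shift of $x_f$ with the coupling. We may therefore write
$\Rth=c_\text{th}/\lam^2$. The point~(\ref{eq:fit}) fixes
$c_\text{th}=4.2\times10^{-8}$ at $\delta=-6\times10^{-4}$. Halving $|\delta|$
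lowers the integrand by at most a factor $\sqrt2$, whatever $g_*(x)$ is. Hence
$c_\text{th}\leq6\times10^{-8}$ at $\delta=-3\times10^{-4}$.

Early kinetic decoupling modifies $c_\text{th}$, and we do not compute this
effect. For the full DM abundance, Ref.~\cite{DiMauro} finds that the required
coupling changes by a factor between 0.5 and 2 for $m_S=50$--$67\GeV$, and by
about 0.5 on the Higgs pole. A change in the latter direction lowers $\Rth$ and
increases the suppression found below.

\subsection{Structure formation}

Recoiling DM suppresses small-scale structure. Milky Way satellites and the
Lyman-$\alpha$ forest exclude lifetimes below about 30\,Gyr~\cite{Mau}. Weak
lensing reaches lifetimes of order 100\,Gyr for recoils above
$300\kms$~\cite{Bucko}. Our benchmarks have $\Gamma^{-1}\gtrsim300$\,Gyr.

\section{Results and discussion}\label{sec:res}

Let $\zeta$ be the flux from the DM of a dwarf galaxy, divided by the flux that
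a uniform WIMP fraction would predict for the same GCE. The earlier analyses of
the model~\cite{Cuoco,DiMauro,Kong} all have $\zeta=1$. In our case
$\zeta=\|\Rth\rho+\rho_d\|^2_\text{ap}/(\Rgc\|\rho\|_\text{ap})^2$. Positivity
of $\rho_d$ and the triangle inequality give our main result,
\begin{equation}\label{eq:main}
\left(\frac{\Rth}{\Rgc}\right)^2\;\leq\;\zeta\;\leq\;
\left(\frac{\Rth+R_\text{esc}}{\Rgc}\right)^2 .
\end{equation}

The lower bound does not depend on how the additional singlets are made. It
holds for every mechanism that leaves the thermal population in place. It can be
expressed through direct detection cross sections,
\begin{equation}\label{eq:floor}
\zeta\geq\left(\frac{R_\odot}{\Rgc}\,
\frac{\sigma_\text{th}}{\sigma_\odot}\right)^2,\qquad
\sigma_\text{th}=\Rth\sigma_\text{SI}
=9\times10^{-50}\,\text{cm}^2\times\frac{c_\text{th}}{4.2\times10^{-8}}\,.
\end{equation}
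For $R_\odot=\Rgc$ and the reference value of $c_\text{th}$, the LZ limit allows
no less than $\zeta=1.8\times10^{-3}$. The upper bound in eq.~(\ref{eq:main})
shows that decays come close to the lower one whenever $R_\text{esc}\ll\Rth$.

To construct viable points we choose $\delta$ and $\lam$. Then
eq.~(\ref{eq:gce}) fixes $\Rgc$ and section~\ref{sec:relic} fixes $\Rth$. The
relation $\Rgc=\Rth+\eta R_d$ determines $R_d$, and with it $\Gamma$. We take
$T=10$\,Gyr and $v_k=200\kms$, and present two benchmarks in
table~\ref{tab:bench}.

\begin{itemize}
\item Benchmark A has the mass of the best fit~(\ref{eq:fit}) and uses the flat
rotation curve. We set $\eta=0.690$ in the galactic center and $\eta=0.715$ at
the Sun, and ignore daughters older than $T$. The spectrum, flux and morphology
of the GCE signal are those of eq.~(\ref{eq:fit}), so that this point inherits
the quality of that fit.

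\item Benchmark B takes the least favourable end of each bound. We use the upper
limit on $c_\text{th}$, and $\eta=0.548$ in the galactic center but $\eta=0.816$
at the Sun. Daughters from the first 3.8\,Gyr amount to a further $0.38\,R_d$.
We discard them in the galactic center and count them in full at the Sun.
\end{itemize}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lccc}
\toprule
 & Ref.~\cite{Cuoco}, second region & A & B\\
\midrule
$\delta$ & $-6\times10^{-4}$ & $-6\times10^{-4}$ & $-3\times10^{-4}$\\
$|\lam|$ & $2.9\times10^{-4}$ & $6\times10^{-3}$ & $6\times10^{-3}$\\
$\Rgc$ & 0.498 & 0.0239 & 0.0120\\
$\Rth$ & 0.498 & $1.17\times10^{-3}$ & $1.67\times10^{-3}$\\
$R_d$ & -- & 0.033 & 0.019\\
$R_\odot$ & 0.498 & 0.0247 & 0.0243\\
$\Gamma^{-1}$ [Gyr] & -- & 300 & 525\\
$f_a$ [GeV] & -- & $1.3\times10^{19}$ & $1.7\times10^{19}$\\
$\sigma_\odot$ [cm$^2$] & $9\times10^{-50}$ & $2.0\times10^{-48}$ &
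$1.9\times10^{-48}$\\
$R_\text{esc}$ & -- & $\leq2.9\times10^{-4}$ & $\leq1.7\times10^{-4}$\\
$(\Rth/\Rgc)^2$ & 1 & $2.4\times10^{-3}$ & $1.9\times10^{-2}$\\
$\zeta$ & 1 & $\leq3.8\times10^{-3}$ & $\leq2.4\times10^{-2}$\\
\bottomrule
\end{tabular}
\caption{Three points with the same GCE flux,
$\Rgc^2\,\sigma v=1.06\times10^{-26}\cms$. The bounds on $R_\text{esc}$ and
$\zeta$ apply to the dwarf galaxies specified in section~\ref{sec:dwarf}.}
\label{tab:bench}
\end{table}

Both points satisfy the constraints of section~\ref{sec:con}, and the required
scale $f_a$ is close to the Planck mass. The dwarf signal is reduced by more
than a factor of 250 for A and 40 for B. It exceeds the minimum allowed by
eq.~(\ref{eq:floor}) by at most 60\% and 25\%, respectively.

The benchmarks belong to a continuous family. Lowering $|\lam|$ at fixed mass
lowers $\sigma_\odot$ about linearly, shortens the lifetime, and raises $\zeta$
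about quadratically. It can be used to accommodate a larger local DM density
than the one assumed by LZ.

Two further effects lie outside the bounds derived above, and we only estimate
them.

\begin{itemize}
\item A dwarf moves through the halo of the Milky Way, whose singlets can
annihilate with its own. This adds about
$2\Rth R_\odot\,\rho_\text{MW}/(\Rgc^2\,\rho_*)$ to $\zeta$. Here
$\rho_\text{MW}$ is the ambient DM density and $\rho_*$ is the mass-weighted
density within the aperture. For $\rho_\text{MW}/\rho_*=0.01$, typical of nearby
dwarfs, the addition is $1\times10^{-3}$ for A and $6\times10^{-3}$ for B. The
total reduction is then a factor of about 200 and 35, respectively.

\item Prompt cusps have escape speeds far below $v_k$ and negligible crossing
times. Their luminosity is therefore multiplied by $(\Rth/\Rgc)^2$. A cluster as
a whole retains its daughters. Counting all decays up to today, its smooth
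signal grows by a factor of about 4 for A and 5 for B. In Virgo the cusps are
normally about 200 times brighter than the smooth halo~\cite{Virgo}, so the sum
of the two falls to about 2\% and 5\% of its usual value. The Virgo limit is
roughly an order of magnitude stronger than the dwarf limit~\cite{Virgo}, which
suggests that this reduction is sufficient. We have not included subhalos heavy
enough to keep their daughters, and we have not repeated the likelihood
analysis.
\end{itemize}

The new region changes the prospects for testing the model. The suppression is
obtained by raising the portal coupling, and eq.~(\ref{eq:floor}) shows that the
scattering rate must rise with it. For $R_\odot\geq\Rgc$, a tenfold reduction of
the dwarf signal requires $\sigma_\odot\geq3.2\,\sigma_\text{th}$. With the
equilibrium value of $c_\text{th}$ this is $3\times10^{-49}\,\text{cm}^2$, within
a factor of eight of the present limit. Stronger dwarf limits and stronger
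direct detection limits thus close in on the model from opposite sides. By
eq.~(\ref{eq:convex}), galaxies with circular speeds above $v_k$, such as M31,
retain a signal from their inner halo.

\section{Conclusion}\label{sec:end}

We have extended the Higgs portal interpretation of the GCE to the case where
the dominant DM component decays slowly into the singlet. The recoil makes the
WIMP fraction depend on the depth of the halo. For static halos with isotropic
parents we bounded this dependence analytically. In the inner galaxy the cusp
survives, with a density given by eqs.~(\ref{eq:convex}) and~(\ref{eq:two}). In
a dwarf galaxy the decay products obey eq.~(\ref{eq:hardy}) and contribute very
little.

The result is a region with $|\lam|$ of a few times $10^{-3}$ and a WIMP
fraction at the per cent level. It gives the GCE signal of the earlier global
fit with a velocity-independent cross section and respects the LZ limit. Its
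dwarf signal is 35 to 200 times smaller for our benchmarks, and the prompt cusp
signal is reduced by a similar or larger factor. At a given scattering rate, no
mechanism that keeps the thermal singlets can do substantially better. The
resonance condition $m_S\simeq m_h/2$ is still needed, while the small splitting
between the two components can follow from a mirror symmetry.

The main open points are the thermal abundance beyond kinetic equilibrium at
these couplings, and a full treatment of cluster substructure. Both affect the
size of the suppression. The link between the two searches in
eq.~(\ref{eq:floor}) holds for any value of the thermal abundance: the fainter
the dwarf galaxies turn out to be, the larger the direct detection signal of the
singlet must be.

\end{document}
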